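\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Mizohata--Takeuchi for Ahlfors--David regular weights]{On the Mizohata--Takeuchi inequality for Ahlfors--David regular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

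\begin{document}

\begin{abstract}
The Mizohata--Takeuchi conjecture is now known to fail by a power of the scale $R$. I show that for Ahlfors--David regular weights the failure is confined to very few directions. In every dimension, such a weight splits into boundedly many pieces, each of which satisfies the conjecture, with the best possible exponent and a loss of $R^{\varepsilon}$, away from a small exceptional set of directions. In the plane, these sets have arbitrarily small Hausdorff content of arbitrarily small dimension. I also decide for which $s$ the conjecture itself holds for all $s$-regular planar weights. It holds without loss for $s<1/2$ and $s=2$, it loses $(\log R)^{1-o(1)}$ for $s=1/2$, and it fails by a power for every $1/2<s<2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the surface measure on $S^{n-1}\subset\R^n$, $n\ge2$, and consider the extension operator
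\[
\widehat{gd\sigma}(x)=\int_{S^{n-1}}e^{-2\pi i x\cdot\xi}g(\xi)\,d\sigma(\xi).
\]
The Mizohata--Takeuchi conjecture predicted that
\begin{equation}\label{MT}
\int_{B(0,R)}|\widehat{gd\sigma}|^2w\lesssim \sup_T w(T)\,\|g\|_2^2
\end{equation}
for all weights $w\ge0$, perhaps with an extra factor $R^\varepsilon$. Here $T$ ranges over all \emph{tubes}, that is, $1$-neighbourhoods of lines. Bennett, Carbery, Soria and Vargas \cite{BCSV} proved a refinement of \eqref{MT}, with a factor $\log R$, for weights carried by the circle of radius $R$. Orponen \cite{O14} showed that, among the $s$-Ahlfors--David regular measures on the circle, their logarithm is needed exactly when $s=1/2$. The inequality \eqref{MT} also holds for radial weights \cite{BRV}, and for indicators of planar sets of bounded complexity \cite{HWZ}.

For general weights, \eqref{MT} is false. Cairo \cite{Ca} found a logarithmic loss, and Cairo and Zhang \cite{CZ} found a power loss for certain convex hypersurfaces. Cairo, Fenves, Kova\v{c}, Oliveira, Zakharov and Zhang \cite{CFK} recently obtained a power loss for the sphere and the paraboloid. By Carbery, Iliopoulou and Wang \cite{CIW}, the loss is at most $R^{(n-1)/(n+1)+\varepsilon}$. The question studied here is how much of the conjecture survives for \textbf{arbitrary} Ahlfors--David regular weights, with no assumption on the shape of the support.

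It is convenient to discretise. A finite set $X\subset B(0,R)$ is \emph{$(s,C)$-regular} if
\[
C^{-1}r^s\le\#(X\cap B(x,r))\le Cr^s,\qquad x\in X,\ 1\le r\le R.
\]
Write
\[
\calE(X):=\sup_{\|g\|_2=1}\sum_{x\in X}|\widehat{gd\sigma}(x)|^2,\qquad \calM(X):=\sup_T\#(X\cap T).
\]
A bounded function $F$ with spectrum in $B(0,2)$ satisfies
\begin{equation}\label{loc}
\sup_{B(x,1)}|F|^2\lesssim\sum_{z\in\Z^n}(1+|z|)^{-n-1}\int_{x+z+[0,1]^n}|F|^2,
\end{equation}
and translating $\widehat{gd\sigma}$ does not change $|g|$. So \eqref{MT}, for the sum of the indicators of the unit balls centred on $X$, is equivalent to $\calE(X)\lesssim\calM(X)$.

Covering $B(0,R)$ by parallel tubes shows that every $s$-regular set has
\[
\calM(X)\gtrsim R^{\gamma},\qquad \gamma:=\max\{s-n+1,0\}.
\]
The main result says that, away from a few directions, the extension operator obeys this smallest conceivable bound, however rich the tubes of $X$ may be. Below, $\calH^t_\infty$ is Hausdorff content.

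\begin{thm}\label{main}
Let $0<s\le n$ and $k:=\min\{\lceil s\rceil,n-1\}$. For all $C\ge1$ and $\varepsilon>0$ there is $N=N(n,s,C,\varepsilon)$ with the following property. For every $(s,C)$-regular set $X\subset B(0,R)\subset\R^n$, there are a partition $X=X_1\cup\dots\cup X_N$ and compact sets $B_1,\dots,B_N\subset S^{n-1}$ such that $\calH^{k-1+\varepsilon}_\infty(B_i)\le\varepsilon$ and
\[
\sum_{x\in X_i}|\widehat{gd\sigma}(x)|^2\le NR^{\gamma+\varepsilon}\|g\|_2^2
\]
for every $g\in L^2(S^{n-1})$ which vanishes on $B_i$.
\end{thm}

Note that $k-1<s$ always, and that $k-1=0$ in the plane. No part of the weight is discarded, and the sets $B_i$ do not depend on $g$. For comparison, the bound for all directions is $\calE(X)\lesssim R^{s/n+\varepsilon}$, by Wolff \cite{Wo} and Du and Zhang \cite{DZ}. For $n=2$ and $s=1$ this is $R^{1/2+\varepsilon}$, which is sharp for a segment, while Theorem \ref{main} gives $R^\varepsilon$. For the related broad estimates on general one-dimensional planar sets, the exponent $1/2$ has been lowered to $4/9$ and then to $13/31$, see \cite{SWu,ZZ}.

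In dual form, the theorem says that regular measures of dimension at most $n-1$ have, piece by piece, the spherical decay of Salem measures.

\begin{cor}\label{decay}
Let $\mu$ be an $s$-Ahlfors--David regular probability measure on $B(0,1)\subset\R^n$, and let $\varepsilon>0$. For each $R\ge1$, one can split $\mu$ into restrictions $\mu_1,\dots,\mu_N$ and find sets $B_i$ with $\calH^{k-1+\varepsilon}_\infty(B_i)\le\varepsilon$, such that
\[
\int_{S^{n-1}\setminus B_i}|\widehat{\mu_i}(R\xi)|^2\,d\sigma(\xi)\lesssim R^{\varepsilon-\min\{s,n-1\}}.
\]
The number $N$ and the implicit constant are independent of $R$.
\end{cor}

The second result decides when the exceptional directions actually violate \eqref{MT} in the plane. The threshold is again $s=1/2$.

\begin{thm}\label{plane}
Let $n=2$ and $R\ge2$.
\begin{itemize}
\item[(a)] If $0\le s<1/2$ or $s=2$, then $\calE(X)\lesssim_{s,C}\calM(X)$ for all $(s,C)$-regular sets $X\subset B(0,R)$.
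\item[(b)] If $s=1/2$, then $\calE(X)\lesssim_C\calM(X)\log R$. For an absolute $C$ and arbitrarily large $R$, there are $(1/2,C)$-regular sets $X\subset B(0,R)$ with
\[
\calE(X)\gtrsim\frac{\log R}{\log\log R}\,\calM(X).
\]
\item[(c)] If $1/2<s<2$, there are $C(s),c(s)>0$ and, for arbitrarily large $R$, $(s,C(s))$-regular sets $X\subset B(0,R)$ with $\calE(X)\ge R^{c(s)}\calM(X)$.
\end{itemize}
\end{thm}

The upper bounds in Theorem \ref{plane} are standard, so its content lies in the examples. The regularity constant in these examples is independent of $R$. I do not determine the best value of $c(s)$, and the constant $N$ in Theorem \ref{main} is ineffective.

Two recent theorems are used as black boxes, and both are stated below. Theorem \ref{main} relies on M. Wu's planar projection theorem for CP-distributions \cite{MWu}, a close relative of Orponen's projection theorem for regular sets \cite{O24}. Theorem \ref{plane}(c) starts from the counterexample of \cite{CFK}.

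The work closest to Theorem \ref{main} is that of Liu \cite{Li} on distance sets with regular pins; see also \cite{GLW}. Liu obtains Mizohata--Takeuchi type estimates with a small power loss after a multi-scale good/bad decomposition. The iteration of local $L^2$-orthogonality in Lemma \ref{product} is of the same kind, and I claim no novelty for it. The new points are that the whole weight is retained, and that the deleted directions form a set of low dimension. This requires a projection estimate for all measures carried by $X$, including those which live on a negligible part of it.

Logarithms are in base $2$, and $a_+:=\max\{a,0\}$.

\section{The non-exceptional directions}

In this section, implicit constants may depend on $n,s,C$ and $\varepsilon\in(0,1/2)$. Only two consequences of regularity are used: unit balls contain $O(1)$ points of $X$, and for $1\le\rho\le r$,
\begin{equation}\label{cover}
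X\cap B(x,r)\text{ can be covered by }\lesssim(r/\rho)^s\text{ balls of radius }\rho.
\end{equation}

\subsection{Product weights}
Let $K=2^L$ be a large constant. After a translation, $X\subset[0,K^m)^n$ with $K^m\sim_KR$, and one may assume that $m$ is large. Let $\calD_j$ be the family of dyadic cubes of side $K^j$, and let $\calD_j(x)$ be the one containing $x$.

For $e\in S^{n-1}$, an \emph{$e$-weight} is a function
\[
w(x)=\prod_{j=0}^{m-1}w_j(\calD_j(x)),\qquad w_j\colon\calD_j\to[0,1],
\]
such that, for every $Q\in\calD_{j+1}$ and every line $l$ parallel to $e$,
\begin{equation}\label{eweight}
\sum\{w_j(q):q\in\calD_j,\ q\subset Q,\ \dist(q,l)\le K^j\}\le C_n.
\end{equation}
Here $C_n$ is a suitable dimensional constant.

\begin{lemma}\label{product}
Let $K$ be large enough. If $w$ is an $e$-weight and $\spt g\subset B(e,1/K)$, then
\[
\sum_{x\in X}w(x)|\widehat{gd\sigma}(x)|^2\lesssim_KR^{2\varepsilon}\|g\|_2^2.
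\]
\end{lemma}

\begin{proof}
Let $A_i(\rho)$ be the least constant such that
\[
\sum_{x\in X\cap Q}\,\prod_{j<i}w_j(\calD_j(x))\,|\widehat{gd\sigma}(x)|^2\le A_i(\rho)\|g\|_2^2
\]
for all $Q\in\calD_i$ and all $g$ supported in $B(e,\rho)$. Trivially $A_i(\rho)\lesssim K^{ni}$.

Let $i$ be large, $i<i'\le\min\{3i/2,m\}$, $\rho\le2/K$ and $Q'\in\calD_{i'}$. Take the wave packet decomposition $g=\sum g_T$ adapted to $Q'$, see \cite[Section 5]{GHI}. Here the $T$ are cylinders of radius $O(K^{3i'/5})\le K^i$, and $\widehat{g_Td\sigma}$ is smaller than any power of $K^{-i'}$ times $\|g\|_2$ on $Q'\setminus T$. The direction of $T$ and the support of $g_T$ lie within $O(K^{-i'/2})$ of $\spt g$. Moreover $\sum\|g_T\|_2^2\lesssim\|g\|_2^2$, and $\|\sum g_T\|_2^2\lesssim\sum\|g_T\|_2^2$ for every subfamily.

On each $Q\in\calD_i$ inside $Q'$, apply the definition of $A_i$ to the sum of the packets meeting $Q$. With $\rho'=\rho+O(K^{-i'/2})$, this gives
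\[
A_{i'}(\rho)\lesssim1+A_i(\rho')\,\sup_{Q',T}\sum_{\substack{Q\in\calD_i,\ Q\subset Q'\\ Q\cap T\ne\emptyset}}\ \prod_{i\le j<i'}w_j(\calD_j(Q)).
\]
Call $q\in\calD_j$ \emph{close} if it lies within $K^j$ of the axis of $T$. The cubes $Q$ in the sum are close, and so is the parent of any close cube. The direction of $T$ is within $3/K$ of $e$, so the close children of a fixed cube of $\calD_{j+1}$ lie within $O(K^j)$ of a line parallel to $e$. By \eqref{eweight}, their total $w_j$-weight is at most a dimensional constant $C_1$. Summing one generation at a time,
\[
A_{i'}(\rho)\lesssim1+C_1^{i'-i}A_i(\rho').
\]
Starting from $i=\lceil\varepsilon m/n\rceil$, one reaches $m$ in $O(1)$ steps, and the radius grows by less than $1/K$ in total. Hence $A_m(1/K)\lesssim_KC_1^mK^{\varepsilon m}$. This suffices when $K^\varepsilon\ge C_1$.
\end{proof}

\subsection{A projection estimate}
For a probability measure $\mu$, let $H_j(\mu)$ be its entropy with respect to the dyadic cubes of side $2^{-j}$. Let $\mu^{x,j}$ be the normalised restriction of $\mu$ to the cube of side $2^{-j}$ containing $x$, rescaled to the unit cube. Write $I_\tau(\lambda)=\iint|r-r'|^{-\tau}\,d\lambda\,d\lambda$.

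A planar \emph{CP-distribution} is a probability distribution $\mathsf Q$ on pairs $(\mu,x)$, where $\mu$ is a probability measure on the unit square, with two properties. Given $\mu$, the point $x$ has law $\mu$; and $\mathsf Q$ is invariant under $(\mu,x)\mapsto(\mu^{x,1},2x\bmod1)$. Its dimension $\dim\mathsf Q=\int\dim\mu\,d\mathsf Q$ satisfies $\int H_j\,d\mathsf Q=j\dim\mathsf Q$ for all $j$. See \cite{Fu,HS} for these facts, and for the limiting construction used in Lemma \ref{planar}.

\begin{thm}[M. Wu {\cite[Theorem 1.5]{MWu}}]\label{wu}
If $\mathsf Q$ is an ergodic planar CP-distribution, then $\int\dim_{\mathrm H}\pi\mu\,d\mathsf Q\ge\min\{1,\dim\mathsf Q\}$ for all but countably many orthogonal projections $\pi$ onto lines.
\end{thm}

Here is a finite version which applies to every measure. For $|r|\le1$, put $\pi_r(x)=x_1-rx_2$ and $h_j(\mu,r)=H_j(\mu)-H_j(\pi_r\mu)$.

\begin{lemma}\label{planar}
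Given an integer $\ell\ge1$ and $\tau,A,\delta>0$, the following holds for all large $L$. If $\mu$ is a probability measure on $[0,1)^2$, and $\lambda$ is a probability measure on $[-1,1]$ with $I_\tau(\lambda)\le A$, then
\[
\int h_L(\mu,r)\,d\lambda(r)\le\frac1\ell\sum_{j<L}\int\big(H_\ell(\mu^{x,j})-\ell\big)_+\,d\mu(x)+\delta L.
\]
\end{lemma}

\begin{proof}
Suppose that this fails for $\mu_i,\lambda_i$ and $L_i\to\infty$. Using binary digits, regard the $\mu_i$ as measures on the compact space $(\{0,1\}^2)^{\mathbb N}$. There each $H_j$ is a continuous function of the measure. Let $\mathsf Q_i$ be the law of $(\mu_i^{x,j},2^jx\bmod1)$, where $x$ has law $\mu_i$ and $j$ is uniform in $\{0,\dots,L_i-1\}$. Along a subsequence, $\mathsf Q_i$ converges to a CP-distribution $\mathsf Q$ on the symbolic space, and $\lambda_i$ converges to some $\lambda$ with $I_\tau(\lambda)\le A$. In particular, $\lambda$ has no atoms.

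The chain rule and the concavity of entropy give, for each $M\ge1$,
\[
h_L(\mu,r)\le\frac1M\sum_{j<L}\int h_M(\mu^{x,j},r)\,d\mu(x)+O(L/M+M).
\]
Moreover, $h_M$ is within $O(1)$ of a continuous function of $(\mu,r)$, obtained by averaging over translates of the grid on the line. Letting $i\to\infty$, one finds that
\begin{equation}\label{contra}
\iint\frac{h_M(\mu,r)}M\,d\mathsf Q\,d\lambda\ge\int\Big(\frac{H_\ell}\ell-1\Big)_+d\mathsf Q+\delta-O(1/M).
\end{equation}

Almost every ergodic component $\mathsf Q'$ of $\mathsf Q$ is again a symbolic CP-distribution. By stationarity, $\int H_M\,d\mathsf Q'=\alpha M$ for all $M$, with $\alpha=\alpha(\mathsf Q')$. I claim that, for all but countably many $r$,
\begin{equation}\label{component}
\limsup_{M\to\infty}\int\frac{h_M(\mu,r)}M\,d\mathsf Q'\le(\alpha-1)_+\le\int\Big(\frac{H_\ell}\ell-1\Big)_+d\mathsf Q'.
\end{equation}
The second inequality is Jensen's. For the first, suppose that almost surely neither digit sequence of $x$ is eventually constant. Then $\mathsf Q'$ is a planar CP-distribution of dimension $\alpha$. The claim follows from Theorem \ref{wu}, Fatou's lemma and the general inequality $\liminf H_M(\nu)/M\ge\dim_{\mathrm H}\nu$. In the remaining case, invariance and ergodicity force one digit sequence to be almost surely constant. Then the measures live on a side of the square, and $h_M(\mu,r)=O_r(1)$ for $r\ne0$.

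Since $\lambda$ has no atoms, integrating \eqref{component} over $r$ and $\mathsf Q'$ contradicts \eqref{contra}.
\end{proof}

Return to $\R^n$. Let $\pi_e$ be the orthogonal projection onto $e^\perp$, and put $h_L(\mu,e)=H_L(\mu)-H_L(\pi_e\mu)$. Up to $O(1)$, this is the entropy of $x$ given $\pi_ex$, both known to precision $2^{-L}$.

\begin{proposition}\label{proj}
Let $L$ be large, and let $\Theta\subset S^{n-1}$ be compact with $\calH^{k-1+\varepsilon}_\infty(\Theta)>\varepsilon$. Then there is a probability measure $\nu$ on $\Theta$ such that
\[
\int h_L(\mu,e)\,d\nu(e)\le(\gamma+\varepsilon)L
\]
for every probability measure $\mu$ on $[0,1)^n$ whose support satisfies \eqref{cover} for $2^{-L}\le\rho\le r$.
\end{proposition}

\begin{proof}
\emph{The measure $\nu$.} Pass to a subset of $\Theta$ of comparable content, and choose orthonormal coordinates, so that all its directions are proportional to vectors $(y,1)$ with $y\in B(0,1)\subset\R^{n-1}$. Put $\tau=\varepsilon/2$. Frostman's lemma gives a probability measure $\nu_0$ on these $y$ with $I_{k-1+\tau}(\nu_0)\lesssim1$.

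For $O\in O(n-1)$, write $Oy=(y^1,y^2,y^3)\in\R^{k-1}\times\R\times\R^{n-1-k}$. By the energy estimates for projections and slices \cite[Chapters 9 and 10]{Ma}, the law of $y^1$ has a density $f_O$ for almost every $O$, and the conditional laws $\lambda_{O,a}$ of $y^2$ given $y^1=a$ satisfy
\[
\iint f_O(a)^2I_\tau(\lambda_{O,a})\,da\,dO\lesssim I_{k-1+\tau}(\nu_0)\lesssim1.
\]
(If $k=1$, the variable $a$ is absent.) In particular $\iint f_O^2\lesssim1$, while $\iint f_O=1$. So $f_O(a)\gtrsim1$ on a set of pairs $(O,a)$ of measure $\gtrsim1$. By Chebyshev's inequality, $I_\tau(\lambda_{O,a})\lesssim1$ on a subset $\mathcal G$ of measure $\gtrsim1$.

Choose $(O,a)$ uniformly from $\mathcal G$, and then choose $y$ according to $\nu_0$ conditioned on $y^1=a$. Let $\nu$ be the law of the direction $e$ of $(y,1)$.

\emph{Two counting estimates.} For $x=(x',x_n)$ with $Ox'=(x^1,x^2,x^3)$, define
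\[
A(x)=x^1-x_na\in\R^{k-1},\qquad p(x)=(x^2,x_n)\in\R^2.
\]
Then $A(x)$ and $\pi_rp(x)$, with $r=y^2$, are bounded linear functions of $\pi_ex$.

For fixed $z\ne0$ and random $(O,a)$, one has $\Prob(|A(z)|\le\delta)\lesssim(\delta/|z|)^{k-1}$. To see this, integrate in $a$ if $|z_n|\ge|z|/10$, and in $O$ otherwise. Next, the event $|A(z)|+|p(z)|\le\delta$ forces $|z_n|+|z^1|+|z^2|\lesssim\delta$. So it has probability $\lesssim(\delta/|z|)^k$, and for $k=n-1$ it requires $|z|\lesssim\delta$.

Fix a large integer $\ell$. For $x\in\spt\mu$ and $j\le L-\ell$, consider the points $\tilde x\in\spt\mu$ which lie in the same dyadic cube of side $2^{-j}$ as $x$ and satisfy $|A(\tilde x-x)|\lesssim2^{-j-\ell}$. Let $N_j(x)$ be the number of dyadic cubes of side $2^{-j-\ell}$ containing such a point. Define $N_j'(x)$ in the same way, with the extra condition $|p(\tilde x-x)|\lesssim2^{-j-\ell}$.

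Note that $s-k\le\gamma$, and that $s\le k$ unless $k=n-1$. Summing over the dyadic values of $|\tilde x-x|$ and using \eqref{cover}, one gets
\[
\E_{O,a}N_j(x)\lesssim\ell\,2^{(1+\gamma)\ell},\qquad\E_{O,a}N_j'(x)\lesssim\ell.
\]
Since $(\log N_j-\ell)_+\le\log(1+2^{-\ell}N_j)$, Jensen's inequality gives
\begin{equation}\label{counts}
\E_{O,a}(\log N_j(x)-\ell)_+\le\gamma\ell+O(\log\ell),\qquad\E_{O,a}\log N_j'(x)\lesssim\log\ell.
\end{equation}

\emph{The entropy bound.} Fix $(O,a)$, and let $x$ be random with law $\mu$. After a fixed homothety, $p(x)\in[0,1)^2$. Write $\mathbf x_j$ and $\mathbf p_j$ for the dyadic cubes of side $2^{-j}$ containing $x$ and $p(x)$, and $\mathbf A$ for the dyadic cube of side $2^{-L}$ containing $A(x)$. Let $\mu_{\mathbf A}$ be the law of $p(x)$ given $\mathbf A$, and put $F_j=H(\mathbf x_j\mid\mathbf A,\mathbf p_j)\le nj$. By the chain rule,
\begin{equation}\label{chain}
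h_L(\mu,e)\le F_L+\E\,h_L(\mu_{\mathbf A},r)+O(1).
\end{equation}
Let $J_j\ge0$ be the mutual information of $\mathbf p_{j+\ell}$ and $\mathbf x_j$, given $(\mathbf A,\mathbf p_j)$. Then
\begin{equation}\label{info}
J_j=F_j-F_{j+\ell}+H(\mathbf x_{j+\ell}\mid\mathbf x_j,\mathbf A,\mathbf p_{j+\ell})\le F_j-F_{j+\ell}+\E\log N_j'.
\end{equation}
Summing over $j\equiv L\pmod\ell$, and also over all $j\le L-\ell$, gives
\[
F_L\le O(\ell)+\sum_{j\equiv L}\E\log N_j',\qquad\sum_jJ_j\le O(\ell^2)+\sum_j\E\log N_j'.
\]

Now apply Lemma \ref{planar} to each $\mu_{\mathbf A}$, with $\lambda=\lambda_{O,a}$ and $\delta=\varepsilon/2$. The entropies appearing there are those of $\mathbf p_{j+\ell}$ given a value of $(\mathbf A,\mathbf p_j)$. Once $\mathbf x_j$ is also given, $\mathbf p_{j+\ell}$ takes $O(N_j(x))$ values. Therefore
\[
\int\E\,h_L(\mu_{\mathbf A},r)\,d\lambda_{O,a}(r)\le\frac1\ell\sum_{j\le L-\ell}\big(J_j+\E(\log N_j-\ell)_++O(1)\big)+O(\ell)+\frac{\varepsilon L}2.
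\]
Insert these bounds in \eqref{chain}, average over $(O,a)$, and use \eqref{counts}:
\[
\int h_L(\mu,e)\,d\nu(e)\le\gamma L+\frac{\varepsilon L}2+O\Big(\frac{L\log\ell}\ell+\ell\Big).
\]
It remains to choose first $\ell$, and then $L$, large.
\end{proof}

\subsection{Conclusion of the proof}

\begin{lemma}\label{select}
Let $L$ and $\Theta$ be as in Proposition \ref{proj}, and let $\emptyset\ne Y\subset X$. Then there are $e\in\Theta$ and an $e$-weight $w$ such that $w\ge K^{-(\gamma+3\varepsilon)m}$ on at least $\varepsilon\#Y/4$ points of $Y$.
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform probability measure on $Y$. Given $e$, sort the children $q\in\calD_j$ of each $Q\in\calD_{j+1}$ into classes, according to the grid cube of side $K^j$ in $e^\perp$ which contains the projection of the centre of $q$. Let $w_j(q)$ be $\mu(q)$ divided by the $\mu$-measure of the class of $q$, with $0/0=0$. Only boundedly many classes occur in \eqref{eweight}, so this defines an $e$-weight $w$.

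Let $\mu^Q$ be the normalised restriction of $\mu$ to $Q$, rescaled to the unit cube. Then
\[
\int\log\frac1w\,d\mu=\sum_{j<m}\sum_{Q\in\calD_{j+1}}\mu(Q)\big(h_L(\mu^Q,e)+O(1)\big).
\]
Proposition \ref{proj} applies to all the $\mu^Q$ with the same $\nu$. So the right hand side is at most $(\gamma+2\varepsilon)Lm$ for some $e\in\Theta$. Since $w\le1$ and $\gamma\le1$, Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $K=2^L$ so that Lemmas \ref{product} and \ref{select} hold. From now on, constants may depend on $K$. Partition $S^{n-1}$ into a family $\mathcal U$ of $O(1)$ Borel sets of diameter less than $1/K$. Each $x\in X$ carries a list $U(x)\subset\mathcal U$, initially equal to $\mathcal U$. Call $x$ \emph{active} if the set $B(x):=\bigcup_{\theta\in U(x)}\overline\theta$ has $\calH^{k-1+\varepsilon}_\infty(B(x))>\varepsilon$.

As long as there are active points, let $Y$ be a largest set of active points with a common list. Apply Lemma \ref{select} with $\Theta$ equal to their common set $B(x)$. Let $Y'\subset Y$ be the set where $w$ is large, and pick $\theta$ in the list with $e\in\overline\theta$. By Lemma \ref{product},
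\begin{equation}\label{piece}
\sum_{x\in Y'}|\widehat{g1_\theta d\sigma}(x)|^2\lesssim R^{\gamma+5\varepsilon}\|g\|_2^2,\qquad g\in L^2(S^{n-1}).
\end{equation}
Remove $\theta$ from the lists of all $x\in Y'$, and repeat.

The set $Y'$ contains a fixed proportion of the active points. So each step reduces the sum of $\#U(x)$ over the active points by a fixed proportion, and the process stops after $O(\log R)$ steps.

Let the $X_i$ be the sets of points with a given final list, and let $B_i$ be the corresponding sets $B(x)$. There are at most $2^{\#\mathcal U}$ of them. If $\theta$ is not in the list of $X_i$, then $X_i$ is covered by $O(\log R)$ sets satisfying \eqref{piece}. A function which vanishes on $B_i$ is the sum of its restrictions to such $\theta$. This proves the theorem with $6\varepsilon$ in the exponent of $R$, which is enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{decay}]
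Apply Theorem \ref{main} to a maximal $1$-separated subset $X$ of $R\spt\mu$. Split $\spt\mu$ according to the piece $X_i$ containing the point of $X$ nearest to $Rx$. By \eqref{loc},
\[
\int|\widehat{gd\sigma}(Rx)|^2\,d\mu_i(x)\lesssim R^{\gamma+\varepsilon-s}\|g\|_2^2
\]
whenever $g$ vanishes on $B_i$. Now use duality and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Sharpness of the bounds}
Some piece $X_i$ has $\gtrsim R^s$ points. Take a cap of radius $cR^{-1/2}$, at least half of which lies outside $B_i$, and let $g$ be the indicator of that part. Then $|\widehat{gd\sigma}|^2\gtrsim R^{(1-n)/2}\|g\|_2^2$ on a cylinder of radius $R^{1/2}$ and length $R$, which can be translated freely by modulating $g$. Since $O(R^{(n-1)/2})$ translates cover $X_i$, the exponent $\gamma$ cannot be lowered.

For $X=(\Z^{n-1}\times\{0\})\cap B(0,R)$ the dimension of $B_i$ is sharp as well. If $\calH^{n-2}_\infty(B_i)$ were small, the cap could be centred on the equator. Then $O(R^{(n-2)/2})$ translates would cover $X_i$, and the best constant on $X_i$ would be $\gtrsim R^{1/2}$.

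\section{The cases $s\le\frac12$ and $s=2$}

From now on $n=2$. The number $\calE(X)$ is the norm of the matrix $(\widehat\sigma(x-y))_{x,y\in X}$, and
\begin{equation}\label{bessel}
\widehat\sigma(z)=2|z|^{-1/2}\cos(2\pi|z|-\pi/4)+O(|z|^{-3/2}),\qquad|z|\ge1.
\end{equation}
Schur's test gives $\calE(X)\lesssim1$ for $s<1/2$, and $\calE(X)\lesssim\log R$ for $s=1/2$. If $s=2$, then \eqref{loc} and the trace inequality $\int_{B(x,R)}|\widehat{gd\sigma}|^2\lesssim R\|g\|_2^2$ give $\calE(X)\lesssim R\lesssim\calM(X)$. This proves the upper bounds in Theorem \ref{plane}.

The example for $s=1/2$ is a set of subset sums of lacunary points near a parabola. Cairo \cite{Ca} uses sets of this type on the frequency side. Here the set is the weight itself, and this forces the ratio of the horizontal coordinates to be almost exactly $2$.

\begin{proof}[Proof of the lower bound in Theorem \ref{plane}(b)]
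Let $m$ be large, $\lambda=2+2/m$, and let $\kappa>0$ be a small absolute constant. Put
\[
X=\Big\{\sum_{i=1}^m\epsilon_i(\kappa\lambda^i,4^i):\epsilon\in\{0,1\}^m\Big\}.
\]
Since $2^i\le\lambda^i\le3\cdot2^i$, this set is $1/2$-regular with $R\sim4^m$. Take two points with digits $\epsilon\ne\epsilon'$, and let $z$ be their difference. Let $k$ be the largest index where the digits differ, say $\epsilon_k=1$ and $\epsilon_k'=0$. Then $z_2\sim4^k$ is an integer, and $|z_1|\lesssim\kappa2^k$. So $|z|$ is within $O(\kappa^2)$ of an integer, and \eqref{bessel} gives $\widehat\sigma(z)\ge c2^{-k}-O(8^{-k})$. Each point has $2^{k-1}$ partners with index $k$. Testing the matrix on the constant vector gives $\calE(X)\gtrsim m$.

It remains to show that $\calM(X)\lesssim\log m$. Horizontal tubes contain $O(1)$ points. Let $T$ be the tube around a line $x_1=\alpha x_2+\beta$, and write $|\alpha|=2^{-j}$ with $j\in\R\cup\{\infty\}$. Below, $C$ is a large absolute constant.

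Suppose that the two points above lie in $T$, and that $k\ge C$. From $|z_1-\alpha z_2|\le2(1+|\alpha|)$, one obtains $k\le j+C$ and $|z_1|\lesssim1+2^{2k-j}$. Since $\lambda^k-\sum_{i<k}\lambda^i\ge2^k/m$, it follows that
\[
\frac{2^k}m+\sum_{i<k}(1+\epsilon_i-\epsilon_i')\lambda^i\le\frac{z_1}\kappa\lesssim1+2^{2k-j}.
\]
All the terms on the left are non-negative. Hence:
\begin{itemize}
\item[(i)] $\epsilon_i=0$ and $\epsilon_i'=1$ whenever $(2k-j)_++C<i<k$;
\item[(ii)] if $k>j/2$, then $-C\le j-k\le\log m+C$.
\end{itemize}

Arrange the digit sequences of the points of $X\cap T$ in a binary tree, reading from $\epsilon_m$ downwards, and follow one branch. By (i), after a splitting at level $k\ge C$, the next one occurs at a level $k'\le(2k-j)_++C$. So the branch splits $O(1)$ times at levels $k\le\max\{j/2,C\}$. At the other levels, $j-k'\ge2(j-k)-C$, and (ii) allows only $\log\log m+O(1)$ splittings. The tree therefore has $\lesssim\log m$ leaves.
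\end{proof}

\section{The case $\frac12<s<2$}

Write $\ee(t)=e^{2\pi it}$, and let $\|w\|_*$ be the supremum of the integrals of $w$ over lines. The following is \cite[Theorem 1.3]{CFK} for the parabola.

\begin{thm}\label{black}
There is $c_1>0$ such that, for all large $P$, there are a non-zero $f\in L^2([-1,1])$ and a non-zero weight $w$ supported in $B(0,P)$ with
\[
\iint\Big|\int f(\xi)\ee(x\xi+t\xi^2)\,d\xi\Big|^2w(x,t)\,dx\,dt\ge P^{c_1}\|w\|_*\|f\|_2^2.
\]
\end{thm}

The weight here need not be regular, and simply adding mass to make it regular may destroy the gain. The plan is to make the example periodic, and to focus the wave into very thin spikes. The mass needed for regularity can then be added without creating richer tubes.

Chernoff's inequality will be used in the following form. If $Z$ is a sum of independent variables with values in $[0,b]$, then $\Prob(Z\ge t)\le2^{-t/b}$ for $t\ge6\,\E Z$.

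\subsection{A periodic configuration}

\begin{lemma}\label{periodic}
Let $c=c_1/2$, let $P$ be a large integer, and put $q=P^3$. Let $\mathcal J\subset\Z\cap[0,q^5]$ have cardinality $J\gtrsim q^2$. Then there are a number $\Gamma\ge J/q$, a polynomial
\[
v(x,t)=\sum_{|k|\le P}a_k\ee(kx+k^2t),\qquad\sum|a_k|^2=1,
\]
and points $(x_j,t_j)\in q^{-1}\Z^2$, $j\in\mathcal J$, with $|x_j|\lesssim1$ and $|t_j|\le1/4$, such that
\begin{equation}\label{large}
|v(x_j,t_j)|^2\ge P^c\,\Gamma q/J,\qquad j\in\mathcal J,
\end{equation}
and, for all $\alpha,\beta\in\R$,
\begin{equation}\label{few}
\#\{j:\dist(x_j-\alpha(t_j+j)-\beta,\Z)\le1/q\}\lesssim\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Take $f,w$ from Theorem \ref{black}, and put $\Lambda=P\|w\|_*$. By \eqref{loc}, after modulating $f$, one may replace $w$ on the left by $w_1=w*1_{[0,1]^2}$ at the cost of a constant.

Write $\xi=(k+\theta)/P$ with $k\in\Z$ and $\theta\in[0,1)$. Let $v_\theta$ be the polynomial with coefficients $f((k+\theta)/P)$, and put $\Phi_\theta(x,t)=(x/P+2\theta t/P^2,t/P^2)$. By Cauchy--Schwarz, the squared modulus in Theorem \ref{black} is at most $P^{-2}\int_0^1|v_\theta\circ\Phi_\theta|^2\,d\theta$. Also $\int_0^1\|v_\theta\|_2^2\,d\theta=P\|f\|_2^2$. So, for some $\theta$, the normalised polynomial $v=v_\theta/\|v_\theta\|_2$ satisfies
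\[
\int|v|^2\omega\gtrsim P^{c_1}\Lambda,\qquad\text{where }\omega=P^3w_1\circ\Phi_\theta^{-1}.
\]
Define $\omega^*$ in the same way from $w*1_{[-C,C]^2}$. If $C$ is large enough, $\omega^*(z)$ dominates $\omega$ on $z+[-2/P,2/P]\times[-2/P^2,2/P^2]$. Moreover,
\begin{equation}\label{lines}
\sum_{i\in\Z}\int\omega^*(\alpha t+\beta+i,t)\,dt\lesssim\Lambda,\qquad\alpha,\beta\in\R.
\end{equation}
Indeed, these lines pull back to lines of a common slope $\alpha'$ with horizontal spacing $P$. Only $O(1+|\alpha'|)$ of them meet $B(0,2P)$, and each contributes $\lesssim\Lambda/(1+|\alpha'|)$. In particular, $\int\omega\lesssim\Lambda$.

Give each $z\in q^{-1}\Z^2$ the mass $\omega_q(z)=\int_{z+[0,1/q)^2}\omega$. I claim that
\begin{equation}\label{grid}
\omega_q\{(x,t):\dist(x-\alpha t-\beta,\Z)\le3/q\}\lesssim\Lambda/q.
\end{equation}
The left side is at most a constant times
\[
q^{-2}\sum_{t\in q^{-1}\Z}\ \sum_{i\in\Z}\ \sup\{\omega(z):|z-(\alpha t+\beta+i,t)|\le5/q\}.
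\]
By Dirichlet's theorem, there is $1\le d\le P$ with $\dist(d\alpha/q,\Z)\le1/P$. Restrict $qt$ to one residue class modulo $d$. The points $(\alpha t+\beta+i,t)$ then lie on the integer horizontal translates of a single line. Along each translate, consecutive points differ by at most $1/P$ horizontally, and by $d/q\le P^{-2}$ vertically. So each supremum is at most the mean of $\omega^*$ on the segment leading to the next point. By \eqref{lines}, the residue class contributes $\lesssim q^{-2}(q/d)\Lambda$. Summing over the classes proves \eqref{grid}.

Since $|\nabla v|\lesssim P^{5/2}\le q$, one has $\sum|v(z)|^2\omega_q(z)\gtrsim P^{c_1}\Lambda$. Also $|v|^2\le2P+1$. By dyadic pigeonholing, there are $\lambda\ge P^c$ and $Z\subset q^{-1}\Z^2$ such that $|v|^2\ge\lambda$ on $Z$ and $\lambda\,\omega_q(Z)\ge P^c\Lambda$. Put $\Gamma=J\lambda P^{-c}/q\gtrsim q$.

Choose the points $(x_j,t_j)$ independently according to the normalised restriction of $\omega_q$ to $Z$. Then \eqref{large} holds. For fixed $\alpha,\beta$, the count in \eqref{few}, with $3/q$ in place of $1/q$, has expectation $\lesssim\Gamma$ by \eqref{grid}. The count only depends on $\alpha$ modulo $q$ and $\beta$ modulo $1$. So it is enough to control a net of $q^{O(1)}$ pairs, and Chernoff's inequality does this.
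\end{proof}

\subsection{The regular set}
Put $u=\min\{s,1\}$ and $\gamma=(s-1)_+$, so that $s=u+\gamma$. The assumption $1/2<s<2$ enters through
\begin{equation}\label{range}
0\le\gamma<2u-1\le u.
\end{equation}
Fix $\varepsilon>0$, to be chosen in terms of $s$. From now on, constants may depend on $s$ and $\varepsilon$. A set is \emph{regular of size $r$} if a translate of it is an $(s,O(1))$-regular subset of a ball of radius $\sim r$. Points are counted with multiplicity. Multiplicities in a regular set are bounded, so they can be forgotten at the end.

\begin{lemma}\label{blocks}
For each $r\ge1$, there are regular sets $G_r,V_r\subset\Z^2$ of size $r$, containing the origin, such that:
\begin{itemize}
\item[(i)] a strip of width $O(\rho)$, $1\le\rho\le r$, contains $\lesssim\rho^s(r/\rho)^{\gamma+\varepsilon}$ points of $G_r$;
\item[(ii)] a strip of width $O(1)$ contains $\lesssim r^u$ points of $V_r$, and the part $V_r^0$ of $V_r$ on the vertical axis consists of $\sim r^u$ points of $\{0\}\times[0,r]$.
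\end{itemize}
\end{lemma}

\begin{proof}
Let $V_r$ be the product of a $\gamma$-regular and a $u$-regular subset of $\Z\cap[0,r]$, both containing $0$. The first factor is $\{0\}$ if $\gamma=0$.

For $G_r$, take $M$ large with $M^s\in\Z$, and let $D$ be a random subset of $(10\Z)^2\cap[0,M]^2$ with $M^s$ elements. As in \cite{Car}, Chernoff's inequality (which also holds for sampling without replacement) shows that some choice has $\le C_0M^\gamma\log M$ points in every strip of width $20$. Here $C_0$ is absolute, so this is at most $M^{\gamma+\varepsilon}$ for large $M$.

The set $\sum_{j<m}M^jD$, with $M^m\sim r$, is regular. If one of its points lies in a given strip of width $M^i$, then each digit of index $j\ge i$ has at most $M^{\gamma+\varepsilon}$ possible values, once the higher digits are known. This gives (i). Finally, translate the set and round to $\Z^2$.
\end{proof}

Two operations preserve regularity, as one checks directly from the definition.
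\begin{itemize}
\item If $Z$ is regular of size $r$, and a regular set of size $\rho$ is placed within $O(\rho)$ of each point of $\rho Z$, then the union is regular of size $\rho r$.
\item If two regular sets of sizes $\rho\le r$ share a point, then their union is regular of size $r$.
\end{itemize}
They will be applied a bounded number of times.

Let $a$ be a large integer depending on $s$, let $b$ be a much larger one, and put $\varepsilon=1/b$. For a large integer $P$, define
\begin{gather*}
q=P^3,\qquad H=q^4,\qquad p=P^a,\qquad W=P^b,\\
\Delta=qpW,\qquad N=qpH,\qquad\Omega=N\Delta,\qquad R=H\Delta^2.
\end{gather*}
Apply Lemma \ref{periodic} with $\mathcal J=\{j:(0,j)\in V_H^0\}$, which has $J\sim H^u\ge q^2$ elements. The set $X$ is built in four steps.
\begin{enumerate}
\item A \emph{needle} is a translate of $S=WV_p+G_W$. It is regular of size $pW$. Its \emph{core} is the corresponding translate of $WV_p^0+G_W$.
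\item A \emph{block} is a translate of $\Delta G_N+(S\cup G_\Delta)$. It is regular of size $\Omega$.
\item A \emph{row} is formed from $V=V_{W^2/\Omega}$. For each $z\in V^0$, take the block translated by $\Omega z+(\Delta i+y,0)$, where $i\in\{1,\dots,N\}$ and $y\in[0,W]$ are chosen uniformly at random. For each $z\in V\setminus V^0$, take $\Omega z+G_\Omega$. The row is regular of size $W^2$.
\item For each $j\in\mathcal J$, take a row translated by $(\Delta x_j,2\Delta^2(t_j+j))$, together with a translate of $G_{\Delta^2}$ sharing a point with it. For each $z\in V_H\setminus V_H^0$, take $2\Delta^2z+G_{\Delta^2}$. The union of all these sets is $X$.
\end{enumerate}
The random choices are made independently for all blocks. For every outcome, $X$ is regular of size $R$.

A row has $\sim\mathfrak mNW$ core points, where
\[
\mathfrak m:=\Big(\frac{W^2}\Omega\Big)^uN^s\,\frac{p^uW^s}{NW}=P^{O(1)}\,W^{2u-1+\gamma}p^{\gamma-1}.
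\]
Here and below, $P^{O(1)}$ is a power of $P$ whose exponent is bounded in absolute value independently of $a$ and $b$. It will be shown that some outcome satisfies
\begin{equation}\label{goal}
\calM(X)\lesssim\Gamma\mathfrak m\qquad\text{and}\qquad\calE(X)\gtrsim P^c\,\Gamma\mathfrak m.
\end{equation}
Since $R$ is a fixed power of $P$, this proves Theorem \ref{plane}(c).

\subsection{Counting points in tubes}
Fix a strip $T$ of width $4$. By Lemma \ref{blocks}, the following bounds hold for every outcome.
\begin{itemize}
\item The copies of $G_{\Delta^2}$ have $\lesssim P^{O(1)}(pW)^{2\gamma}$ points in $T$ altogether.
\item The copies of $G_\Omega$ only occur when $s>1$. They have
\[
\lesssim J(W^2/\Omega)\Omega^{\gamma+\varepsilon}=P^{O(1)}p^{\gamma-1}\mathfrak m
\]
points in $T$ altogether.
\item A single block has $\lesssim(\Omega/W)^2W^{\gamma+\varepsilon}=P^{O(1)}p^4W^\gamma$ points in $T$.
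\end{itemize}
By \eqref{range}, all three quantities are at most $\mathfrak m/(PJ)$ if $a$ and $b/a$ are large. If $T$ makes an angle of at least $\pi/4$ with the vertical, it meets $O(1)$ blocks in each row, and so $\#(X\cap T)\lesssim\mathfrak m$.

Assume, then, that the axis of $T$ is $z_1=\alpha z_2+\beta$ with $|\alpha|\le1$. Consider one copy of $S$ or $G_\Delta$ in a block. It can meet $T$ for only $O(1)$ values of $i$. For each such $i$, the points which lie in $T$ for some $y$ belong to a strip of width $O(W)$, and each of them lies in $T$ with probability $\lesssim1/W$. By Lemma \ref{blocks}, the expected number of points in $T$ is
\[
\lesssim\frac{p^uW^s}{NW}\quad\text{for }S,\qquad\lesssim\frac{(qp)^{\gamma+\varepsilon}W^s}{NW}\quad\text{for }G_\Delta.
\]
So, in expectation, all the copies of $G_\Delta$ together contribute $\lesssim P^{O(1)}p^{\gamma-u}\mathfrak m\le\mathfrak m$. The needles of one row contribute $\lesssim\mathfrak m$.

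Next, only $O(\Gamma)$ rows have needles which can meet $T$. Indeed, for every outcome, the needle points $z$ of row $j$ satisfy
\[
z_1\in\Delta(x_j+\Z)+O(pW),\qquad|z_1|\lesssim\Omega,\qquad z_2=2\Delta^2(t_j+j)+O(W^2).
\]
If $T$ meets two of these regions, then $|\alpha|\lesssim\Omega/\Delta^2=H/W$, and so $|\alpha|W^2\lesssim pW=\Delta/q$. Every $j$ whose region meets $T$ then satisfies
\[
\dist\big(x_j-2\alpha\Delta(t_j+j)-\beta/\Delta,\Z\big)\lesssim1/q.
\]
By \eqref{few}, applied to $O(1)$ values of $\beta$, there are $\lesssim\Gamma$ such $j$.

Thus the blocks contribute $\lesssim\Gamma\mathfrak m$ in expectation. Their contributions are independent and at most $\mathfrak m/P$ each. By Chernoff's inequality, $\#(X\cap T)\lesssim\Gamma\mathfrak m$ outside an event of probability $2^{-P}$. There is a family of $O(R^2)$ strips of width $4$ such that the part of any tube in $B(0,O(R))$ lies in one of them. For large $P$, some outcome therefore satisfies the first inequality in \eqref{goal}.

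\subsection{The test function}
Let $c_0>0$ be a small constant, and put
\[
\phi(\eta)=\sum_{|k|\le P}\ \sum_{0\le l<c_0p}a_k1_{[0,c_0/N]}(\eta-k-ql).
\]
Let $g\,d\sigma$ be the image of $\phi\,d\eta$ under $\eta\mapsto(-\eta/\Delta,\sqrt{1-\eta^2/\Delta^2})$. The intervals in the sum are disjoint, so $\|g\|_2^2\sim\Delta p/N$.

Write $z=(\Delta x,2\Delta^2t)$. Since $|\eta|/\Delta\lesssim1/W$ on the support of $\phi$,
\[
|\widehat{gd\sigma}(z)|=\Big|\int\phi(\eta)\,\ee\big(\eta x+\eta^2t+O(RW^{-4})\big)\,d\eta\Big|,\qquad|z|\lesssim R.
\]
If $z$ is a core point of row $j$, then
\[
x\in x_j+\Z+O\big((qp)^{-1}\big),\qquad|x|\lesssim N,\qquad t=t_j+j+O\big((qp)^{-2}\big).
\]
Write $\eta=k+\zeta$, where $\zeta=ql+\theta$ and $0\le\theta\le c_0/N$. Recall that $qx_j$ and $qt_j$ are integers, and that $|t|\lesssim H=N/(qp)$. Hence, modulo $1$,
\[
\zeta x+\zeta^2t=O(c_0),\qquad kx+2k\zeta t+k^2t=kx_j+k^2t_j+O\big(P/(qp)\big).
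\]
These two expressions add up to $\eta x+\eta^2t$, and the first does not depend on $k$. Since $\sum|a_k|\lesssim P^{1/2}$, the sum over $k$, for fixed $\zeta$, equals
\[
\ee(\zeta x+\zeta^2t)\big(v(x_j,t_j)+O(1/P)\big).
\]
The variable $\zeta$ runs through a set of measure $\sim p/N$, and $|v(x_j,t_j)|\ge1$. If $c_0$ is small enough, it follows that
\[
\frac{|\widehat{gd\sigma}(z)|^2}{\|g\|_2^2}\gtrsim\frac p{N\Delta}|v(x_j,t_j)|^2=\frac{|v(x_j,t_j)|^2}{qNW}\ge\frac{P^c\,\Gamma}{JNW},
\]
using \eqref{large} in the last step. There are $\sim J\mathfrak mNW$ core points in $X$. Summing over them gives the second inequality in \eqref{goal}, and Theorem \ref{plane} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BRV} J. A. Barcel\'o, A. Ruiz and L. Vega, \emph{Weighted estimates for the Helmholtz equation and some applications}, J. Funct. Anal. 150 (1997), 356--382.

\bibitem{BCSV} J. Bennett, A. Carbery, F. Soria and A. Vargas, \emph{A Stein conjecture for the circle}, Math. Ann. 336 (2006), 671--695.

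\bibitem{Ca} H. Cairo, \emph{A counterexample to the Mizohata--Takeuchi conjecture}, arXiv:2502.06137.

\bibitem{CFK} H. Cairo, I. Gottlieb Fenves, V. Kova\v{c}, I. Oliveira, D. Zakharov and R. Zhang, \emph{Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces}, arXiv:2611.22465.

\bibitem{CZ} H. Cairo and R. Zhang, \emph{Power loss for the Mizohata--Takeuchi conjecture on $C^k$ convex hypersurfaces}, arXiv:2512.08064.

\bibitem{Car} A. Carbery, \emph{Large sets with limited tube occupancy}, J. Lond. Math. Soc. 79 (2009), 529--543.

\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. 40 (2024), 1387--1418.

\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. 189 (2019), 837--861.

\bibitem{Fu} H. Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems 28 (2008), 405--422.

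\bibitem{GLW} S. Gan, B. Liu and S. Wu, \emph{Lebesgue measure of distance sets and $L^2$ ball inflation}, arXiv:2610.05015.

\bibitem{GHI} L. Guth, J. Hickman and M. Iliopoulou, \emph{Sharp estimates for oscillatory integral operators via polynomial partitioning}, Acta Math. 223 (2019), 251--376.

\bibitem{HWZ} J. Hao, R. Wang and R. Zhang, \emph{Global Mizohata--Takeuchi for indicator weights of bounded complexity in $\R^2$}, arXiv:2610.27659.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012), 1001--1059.

\bibitem{Li} B. Liu, \emph{Lebesgue measure of distance sets with regular pins and multi-scale Mizohata--Takeuchi-type estimates}, arXiv:2603.15328.

\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{O14} T. Orponen, \emph{On Ahlfors--David regular weighted bounds for the extension operator associated to the circle}, arXiv preprint, 2014.

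\bibitem{O24} T. Orponen, \emph{On the projections of Ahlfors regular sets in the plane}, arXiv:2410.06872.

\bibitem{Wo} T. Wolff, \emph{Decay of circular means of Fourier transforms of measures}, Internat. Math. Res. Notices (1999), 547--567.

\bibitem{MWu} M. Wu, \emph{Projection theorems with countably many exceptions and applications to the exact overlaps conjecture}, arXiv:2503.21923.

\bibitem{SWu} S. Wu, \emph{Weighted $L^2$ estimates with applications to $L^p$ problems}, arXiv:2506.02650.

\bibitem{ZZ} Y. Zhao and Y. Zhao, \emph{An improved weighted broad $L^2$ estimate in $\R^2$}, arXiv:2611.21374.

\end{thebibliography}

\end{document}
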